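# Cumulant ratios of critical Ising strips: existence of the scaling functions and their approach to the wall limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all magnetization cumulant ratios of the critical two-dimensional Ising model on an $L\times\infty$ strip converge to scaling functions of the surface fields. The convergence is uniform, from free boundaries to infinite fields of either sign. We also determine the leading correction to the wall limit at large $\zeta=LH_1^2$. It is of order $\zeta^{-7/8}$ and is linear in the bulk field. It shifts the point of zero magnetization for parallel walls and cancels for opposing walls.

**Introduction.** Universal amplitude ratios, unlike bulk exponents, depend on the boundary of a critical system [1]. The best known of them is Binder's cumulant ratio [2], which for periodic Ising strips follows from conformal invariance [3].

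Drzewiński and Wojtkiewicz [4] studied open strips by the density matrix renormalization group. They obtained $-1.0932(3)$, $0.455(2)$ and $-0.3050(1)$ for the "free", "wall++" and "wall+−" conditions. For finite surface fields their data collapse onto functions of $\zeta=LH_1^2$, as scaling theory predicts [5]. They also observed that the "++" function saturates much more slowly than the "+−" function.

Strips with surface fields are exactly solvable when the bulk field vanishes [6,7], but this does not give the cumulants. The half-plane magnetization profile is known from field theory, and its crossover length $H_1^{-2}$ is well understood [8,9]. Strips with both kinds of field have been studied numerically [10]. Rigorous scaling limits are known for spin correlations and for the magnetization field with free or fixed boundaries [11–13]. We know of no proof that the scaling functions of [4] exist, and of no determination of their behaviour at large $\zeta$. Our aim is therefore:

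*To prove that the cumulant ratios of every order have scaling limits for arbitrary surface fields, and to find how these limits approach their wall values.*

The main results are Theorems 1 and 2 and their consequences (15)–(17). No numerical computation is used.

**Definition of cumulants.** The sites are $u=(j,t)$, with column $1\le j\le L$ and row $t\in\mathbb Z$. Columns $1$ and $L$ are the walls. The Boltzmann weight is
$$\exp\Big(K\sum_{\langle uv\rangle}\sigma_u\sigma_v+\sum_u g_u\sigma_u\Big),\qquad \sinh 2K=1 .$$
The field $g_u$ equals $KH$, with $KH_1$ and $KH_L$ added on the two walls. We use the variables
$$h=KHL^{15/8},\qquad a=KH_1L^{1/2},\qquad b=KH_LL^{1/2},$$
so that $\zeta=a^2/K^2$. The values $a,b=\pm\infty$ describe frozen walls.

Let $\lambda(H)$ be the largest eigenvalue of the transfer matrix, and put
$$F_L(h;a,b)=L\log\frac{\lambda(H)}{\lambda(0)},\qquad F_L'=L^{-7/8}\sum_{j=1}^L\langle\sigma_{(j,0)}\rangle . \tag{1}$$
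Primes denote derivatives in $h$. As in [4], cumulants are taken at zero magnetization, that is, at the zero $h_0^L$ of $F_L'$:
$$R_n^L(a,b)=\frac{F_L^{(n)}}{(F_L'')^{n/2}}\bigg|_{h=h_0^L}. \tag{2}$$
The ratio $r(L)$ of [4] is $R_4^L/3$. Reflection exchanges $a$ and $b$, and spin reversal gives $F_L(h;-a,-b)=F_L(-h;a,b)$.

The constants $C,c>0$ do not depend on $L$ or on the surface fields. Unless they are called absolute, they may depend on a bounded real interval containing $h$. Bounds proved for finite $a,b$ extend to frozen walls by continuity at fixed $L$. We write $\sigma_A=\prod_{u\in A}\sigma_u$, and $\langle\cdot\rangle_0$ for the state without any field.

**Technical tools.** We use the FKG, Griffiths and GHS inequalities, the Lee–Yang theorem, and the following two published results.

Let $\pi(u,V)$ be the zero-field magnetization at $u$ when the spins of $V$ are frozen at $+1$. Ding, Song and Sun [14] proved that a ferromagnet in *arbitrary real fields* satisfies
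$$\operatorname{osc}E[\sigma_u\mid\sigma_V]\le2\pi(u,V),\qquad 0\le\langle\sigma_u;\sigma_v\rangle\le\langle\sigma_u\sigma_v\rangle_0 . \tag{3}$$
Here osc is the maximum minus the minimum, and the semicolon denotes covariance.

The second result is the set of *crossing estimates* for the critical FK-Ising model [15]. They hold uniformly in the remaining boundary conditions:

- A rectangle or annulus of bounded shape is crossed with probability bounded away from $0$ and $1$.
- An annulus with radii $\ell<\ell'$ is crossed radially with probability of order $(\ell/\ell')^{1/8}$.
- For a half-annulus centred on a free wall, the order is $(\ell/\ell')^{1/2}$.

Let $y=\min(j,L+1-j)$, $\ell=\max(1,\operatorname{dist}(u,V))$ and $\rho=\min(\ell,L)$. Multiplying these estimates over disjoint regions gives
$$\pi(u,V)\le C\rho^{-1/8}\min(1,y/\rho)^{3/8}e^{-c\ell/L}. \tag{4}$$
A zero-field correlation is at most the product of such factors for disjoint boxes around its sites. Hence
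$$\sum_v\langle\sigma_u\sigma_v\rangle_0\le Cy^{3/8}L^{11/8}. \tag{5}$$

Equations (3)–(5) give a locality estimate. Switch on a field of size at most $|h|L^{-15/8}$ on any set, or change the fields at distance at least $L/3$ from $u$. Then
$$\langle\sigma_u\rangle\ \text{ changes by at most }\ Cy^{3/8}L^{-1/2}. \tag{6}$$
Conditioning on the walls and using (6), we also get $|\langle\sigma_u\rangle|\le Cy^{-1/8}$.

**Lemma 1.** *Let $U,V$ be disjoint sets of sites of a finite ferromagnet. Let $q$ be their zero-field correlation after each is contracted to one spin. In arbitrary real fields, the joint law of $(\sigma_U,\sigma_V)$ has the form*
$$P(s,s')=f(s)\tilde f(s')e^{\varphi(s,s')},\qquad 0\le\varphi\le4\operatorname{artanh}q .$$

*Proof.* Put
$$\varphi(s,s')=\log\frac{P(s,s')P(-,-)}{P(s,-)P(-,s')}.$$
Marginals inherit the FKG lattice condition [16], so $\varphi$ increases in each argument. Thus $0\le\varphi\le\varphi(+,+)=4J$, where $J$ is the effective coupling of the two contracted spins. Add fields on these two spins to cancel their effective fields. Their covariance becomes $\tanh J$, which is at most $q$ by (3). ∎

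A related boundary comparison, also uniform in the fields, appears in [17].

Let $M_n$ be $L^{-15/8}$ times the sum of the spins in rows $1,\dots,nL$.

**Lemma 2.** *There are absolute constants $c_0,C$ such that $F_L$ is holomorphic for $|\operatorname{Im}h|<c_0$, with $|F_L''|\le C$ there and $|F_L'(0)|\le C$. For real $h$ and any configurations $s,s'$ of rows $0$ and $nL$,*
$$\big|\log E[e^{hM_n}\mid s,s']-nF_L(h)\big|\le C, \tag{7}$$
*where $E$ has surface fields $a,b$ and no bulk field, and $C$ does not depend on $n$.*

*Proof.* Fix any real $h$. Let $Q$ be the Markov matrix taking row $0$ to row $L$, and let $\nu$ be its stationary law. Lemma 1 and the crossing estimates give
$$c\,\nu(s')\le Q(s,s')\le C\nu(s')$$
with absolute constants. So $Q^k$ converges to its stationary projection at a uniform geometric rate in the supremum norm.

By (3) and (5), the variance of $M_1$ given rows $0$ and $L$ is at most $C$ in every real field. Integrating twice in the field shows that $M_1$ is uniformly sub-Gaussian about its conditional mean. By (3) and (4), that mean is within $C$ of $m=F_L'(h)$. Therefore the matrix
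$$Q(s,s')\,E_h\big[e^{z(M_1-m)}\mid s,s'\big]$$
is within $C|z|$ of $Q$ in operator norm for $|z|\le1$.

By perturbation theory [18], its leading eigenvalue is holomorphic and within $1/2$ of $1$ on a disc of absolute radius. For real $z$, the logarithm of this eigenvalue is $F_L(h+z)-F_L(h)-mz$. Cauchy's estimates give the bound on $F_L''$. The bound on $F_L'(0)$ follows from $|\langle\sigma_u\rangle|\le Cy^{-1/8}$.

For (7), take $Q$ at zero bulk field and put $Q_h(s,s')=Q(s,s')E[e^{hM_1}\mid s,s']$. This matrix is comparable to $\nu(s')$, so its Perron vector is comparable to a constant. Hence $Q_h^n(s,s')$ is comparable to $e^{nF_L(h)}\nu(s')$, uniformly in $n$. The expectation in (7) equals $Q_h^n(s,s')/Q^n(s,s')$. ∎

The next lemma measures how well a surface field screens the wall from the interior.

**Lemma 3.** *Take columns $1,\dots,d$ with a field $\eta>0$ on column $1$ and no other field, and freeze column $d+1$ at $\pm1$. Then*
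$$\omega_d(\eta):=\langle\sigma_{(1,0)}\rangle_+-\langle\sigma_{(1,0)}\rangle_-\le Cd^{-2}\eta^{-3}.$$

*Proof.* Represent $\eta$ by a coupling to a frozen column $0$. Since $K$ is self-dual, the transfer matrix is proportional to
$$\exp\Big(\eta Z_0Z_1+K\sum_{j=1}^dZ_jZ_{j+1}\Big)\exp\Big(K\sum_{j=1}^dX_j\Big),$$
where $X_j,Z_j$ are Pauli matrices. Write the operators $Z_0Z_1,X_1,Z_1Z_2,\dots,Z_dZ_{d+1}$ as $i\gamma_m\gamma_{m+1}$, with $2d+2$ Majorana operators. Their coefficients are $\vartheta_1=\eta$ and $\vartheta_2=\dots=\vartheta_{2d+1}=K$. Set $\vartheta_{2d+2}=0$.

The eigenvalues are $\exp(\frac12\sum_k\pm\epsilon_k)$ [19], and the two choices for column $d+1$ are the two fermion parities. The largest eigenvalue belongs to the choice $+$. Hence $\log\lambda_+-\log\lambda_-$ is the smallest energy $\epsilon_1$, and $\omega_d=\partial_\eta\epsilon_1$.

Let $U_{\rm o}$ and $U_{\rm e}$ act on the pairs $(m,m+1)$, with $m$ odd and even respectively, by
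$$\begin{pmatrix}\cosh\vartheta_m&\sinh\vartheta_m\\ \sinh\vartheta_m&\cosh\vartheta_m\end{pmatrix}.$$
The numbers $e^{\pm\epsilon_k/2}$ are the singular values of $U_{\rm o}U_{\rm e}$. This matrix preserves the quadratic form $\operatorname{diag}((-1)^m)$. So its block $B$ with odd rows and even columns has singular values $\sinh(\epsilon_k/2)$. The block is bidiagonal:
$$B_{jj}=\sinh\vartheta_{2j-1}\cosh\vartheta_{2j},\qquad B_{j,j-1}=\cosh\vartheta_{2j-1}\sinh\vartheta_{2j-2}.$$
All these entries equal $1/2$, except $B_{11}=\beta:=\sinh\eta\cosh K$ and $B_{d+1,d+1}=\sinh K$.

Thus $B^{-1}$ is lower triangular. Its nonzero entries have modulus $1/\beta$ in the first column and $2$ elsewhere, with an extra factor $1/(2\sinh K)$ in the last row. It follows that
$$B^{-1}(B^{-1})^T=B_0+\beta^{-2}ww^T,\qquad B_0\ge0,\quad \|B_0\|\ge cd^2,\quad |w|^2\le Cd,$$
where $B_0$ and $w$ do not depend on $\eta$.

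The largest eigenvalue of this matrix is $e_1^{-2}$, where $e_1=\sinh(\epsilon_1/2)$. So $e_1\le C/d$ and $|\partial_\eta e_1^{-2}|\le Cd\,|\partial_\eta\beta^{-2}|\le Cd\eta^{-3}$. Finally, $\partial_\eta\epsilon_1\le e_1^3|\partial_\eta e_1^{-2}|\le Cd^{-2}\eta^{-3}$. ∎

We also need correlations that mix bulk and wall spins.

**Lemma 4.** *Let $A$ consist of $k$ interior sites and $l$ wall sites, with $k+l$ even. Suppose that their positions divided by $L$ converge to distinct points, the first $k$ of them interior. Put $\Delta(A)=k/8+l/2$. Then $L^{\Delta(A)}\langle\sigma_A\rangle_0$ has a positive finite limit.*

*Proof.* For free rectangles this is known when $l=0$ [11] and when $(k,l)=(0,2)$ [20, Sec. 9]. These cases pass to the strip: by the crossing estimates, ends at distance $nL$ change the normalized correlation by $O(e^{-cn})$. The same estimates bound all the normalized correlations above and below. For the other cases we use a coupling of the type employed in [13], where the half-plane version is proved.

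Write $A=A'\cup\{x\}$ with $x$ on a wall. Let $D$ be a half-box around $x$ whose radius is a small fixed multiple of $L$. Let $u$ be the site at distance $\lfloor\varepsilon L\rfloor$ from $x$ in the same row. Let $\phi$ be the FK measure. For $v=x,u$, let $E_v$ be the event that $v$ is joined to the three inner sides $\partial D$.

Sample $\phi$, $\phi(\cdot\mid E_x)$ and $\phi(\cdot\mid E_u)$ edge by edge with common uniform variables. By FKG, the first configuration stays below the other two. Reveal the half-box of radius $2\varepsilon L$, and then the plaquettes reached from it across closed edges of the first configuration.

Except with probability $C\varepsilon^c$, this exploration stops inside $D$, at a wall-to-wall arc $\gamma$ that is open in all three configurations. Outside $\gamma$, both conditioned configurations then have the same law: $\gamma$ is wired and conditioned to reach $\partial D$. In both, $v$ is joined to $\gamma$.

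Now $\langle\sigma_v\sigma_{A'}\rangle_0$ is the probability that every cluster contains an even number of the marked sites. This event implies $E_v$. If the exploration succeeds, its conditional probability is the same for $v=x$ and $v=u$. If it fails, that probability is at most $CL^{-\Delta(A')}$, because each site of $A'$ needs an arm outside $D$. Since $\phi(E_x)\le CL^{-1/2}$, we obtain
$$L^{\Delta(A)}\langle\sigma_x\sigma_{A'}\rangle_0=L^{\Delta(A)}\frac{\phi(E_x)}{\phi(E_u)}\langle\sigma_u\sigma_{A'}\rangle_0+O(\varepsilon^c).$$

Apply this also with $A'=\{z\}$, where $z$ is in the row of $x$ at distance $\lfloor L/2\rfloor$. The number $s_L=L^{5/8}\langle\sigma_x\sigma_z\rangle_0$ lies in $[c,C]$ and does not depend on $x$. Dividing the two relations gives
$$\frac{L^{\Delta(A)}\langle\sigma_A\rangle_0}{s_L}=\frac{L^{\Delta(A')+1/8}\langle\sigma_u\sigma_{A'}\rangle_0}{L^{1/4}\langle\sigma_u\sigma_z\rangle_0}+O(\varepsilon^c).$$
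Let $L\to\infty$ and then $\varepsilon\to0$. By induction on $l$, the ratio $L^{\Delta(A)}\langle\sigma_A\rangle_0/s_L^{\,l}$ converges. The case $(0,2)$ then shows that $s_L$ converges. ∎

**Results: the free energy for arbitrary surface fields.**

**Theorem 1.** *As $L\to\infty$, $F_L$ converges uniformly on compact subsets of*
$$\{|\operatorname{Im}h|<c_0\}\times[-\infty,\infty]^2$$
*to a continuous function $\Phi(h;a,b)$, holomorphic in $h$. For real $h$ we have $\Phi''>0$, and $\Phi'$ is of exact order $\pm|h|^{1/15}$ as $h\to\pm\infty$.*

*Proof. Step 1: continuity in the surface fields.* Let $h$ be real. By (3) and (5), $|\partial_aF_L'|\le C$, so $|\partial_aF_L|\le C|h|$.

To control large $a$, define $F_L^d$ as in (1), but with the bulk field acting only on columns $j>d$. It is zero for $d\ge L$. With $\eta=aL^{-1/2}$, the derivative $\partial_\eta F_L^d$ is $L$ times a difference of two values of $\langle\sigma_{(1,0)}\rangle$. By FKG, both values lie between those obtained by freezing column $d+1$ at $\pm1$. Lemma 3 therefore gives, for $a>0$,
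$$|F_L^d(h;\infty,b)-F_L^d(h;a,b)|\le L\int_\eta^\infty\omega_d\le Ca^{-2}(L/d)^2. \tag{8}$$
Also $|F_L-F_L^d|\le C(d/L)^{7/8}$ for $d\le L/2$, since $|\langle\sigma_u\rangle|\le Cy^{-1/8}$. Taking $d=\lceil La^{-1/2}\rceil$ for large $a$, we find
$$|F_L(h;\infty,b)-F_L(h;a,b)|\le C(a^{-7/16}+L^{-7/8}).$$
Symmetry gives the same bounds for negative $a$ and for $b$. Hence it suffices to prove convergence for real $h$ and a dense set of finite $(a,b)$. Lemma 2 and Vitali's theorem then extend it to complex $h$.

*Step 2: correlations.* Fix $n$; constants in this step may depend on $n$ and on the marked points. Let $\langle\cdot\rangle_n$ have no bulk field, and surface fields only on the set $W$ of wall sites in rows $1,\dots,nL$. Order $W$ up the left wall and then down the right wall.

Write $\tau_x=\tanh g_x=\theta_xL^{-1/2}$. Then $\theta_x$ takes two values $\theta_1\to a$ and $\theta_2\to b$, which we also treat as complex variables. For a set $A$ of interior sites as in Lemma 4, of either parity,
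$$\langle\sigma_A\rangle_n=\frac{\mathcal Z_A}{\mathcal Z_\emptyset},\qquad \mathcal Z_A=\sum_{X\subset W}\langle\sigma_A\sigma_X\rangle_0\prod_{x\in X}\tau_x .$$

Suppose first that $|A|$ is even. Boundary correlations of a planar zero-field Ising model are Pfaffians of its two-point functions [21]. This is a rational identity in the edge weights $t_e=\tanh K_e$.

Write $\sigma_A$ as a product of bond variables $\sigma_e$ along paths. Since $\sigma_e(1+t_e\sigma_e)=t_e(1+t_e^{-1}\sigma_e)$, inserting $\sigma_A$ only inverts some weights. The identity thus persists:
$$\frac{\langle\sigma_A\sigma_X\rangle_0}{\langle\sigma_A\rangle_0}=\operatorname{Pf}\,\Gamma_A[X].$$
Here $\Gamma_A$ is antisymmetric, with $\Gamma_A(x,x')=\langle\sigma_A\sigma_x\sigma_{x'}\rangle_0/\langle\sigma_A\rangle_0$ for $x<x'$.

Let $S$ be antisymmetric with $S(x,x')=1$ for $x<x'$, and put $Y_A=S\tau\Gamma_A\tau$, with $\tau$ diagonal. The Pfaffian summation formula [22] gives $(\mathcal Z_A/\langle\sigma_A\rangle_0)^2=\det(1-Y_A)$. In terms of the regularized determinant $\det_2$, this reads
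$$\left(\frac{e^{\frac12\operatorname{Tr}Y_\emptyset}\mathcal Z_A}{\langle\sigma_A\rangle_0}\right)^2=\det\nolimits_2(1-Y_A)\,e^{-\operatorname{Tr}(Y_A-Y_\emptyset)}. \tag{9}$$

Give each site of $W$ mass $1/L$. Then $Y_A$ is an integral operator on two intervals of length $n$, with piecewise constant kernel
$$\frac1L\sum_{w\in W}S(x,w)\,\theta_w\theta_{x'}\,L\Gamma_A(w,x').$$
Griffiths' inequality and Newman's Gaussian inequality [23] give
$$0\le\langle\sigma_A\sigma_x\sigma_{x'}\rangle_0-\langle\sigma_A\rangle_0\langle\sigma_x\sigma_{x'}\rangle_0\le\sum_{u\in A}\langle\sigma_x\sigma_u\rangle_0\langle\sigma_{A\setminus u}\sigma_{x'}\rangle_0 .$$
So $L(\Gamma_A-\Gamma_\emptyset)$ is bounded. By Lemma 4 it converges off the diagonal. Hence $Y_A-Y_\emptyset$ converges in Hilbert–Schmidt norm, and its trace converges.

On a single wall, $L\Gamma_\emptyset(w,x')$ is odd in $w-x'$ and is bounded by $C$ divided by the rescaled distance. Let $\varrho\ge1/L$ be the rescaled distance from $x'$ to $x$ or to the ends of its interval, whichever is smallest. In the kernel of $Y_\emptyset$, the terms with $w$ closer than $\varrho$ to $x'$ cancel in pairs. The kernel is therefore bounded by $C(1+|\log\varrho|)$, and it converges almost everywhere. So $Y_\emptyset$ also converges in Hilbert–Schmidt norm.

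Since $\det_2$ is continuous in this norm [24], the right side of (9) converges locally uniformly in $\theta$. The expression being squared is entire in $\theta$ and equals $1$ at $\theta=0$. By Montel's theorem it converges too.

If $|A|$ is odd, put $o=(1,-L)$ and use the even set $\tilde A=A\cup\{o\}$. Add $o$ to $W$ as its first element, with mass $1$ and $\tau_o=\theta_0L^{-1/2}$. Extend $\Gamma_\emptyset$ by zero. The new entries
$$\Gamma_{\tilde A}(o,x)=\langle\sigma_A\sigma_x\rangle_0/\langle\sigma_A\sigma_o\rangle_0$$
are bounded and convergent, and they enter the kernels with no remaining power of $L$. The preceding argument thus applies. The coefficient of $\theta_0$ in the Pfaffian sum is $L^{-1/2}\mathcal Z_A/\langle\sigma_A\sigma_o\rangle_0$.

For both parities we conclude that $L^{|A|/8}e^{\frac12\operatorname{Tr}Y_\emptyset}\mathcal Z_A$ converges. For $A=\emptyset$ the limit is entire and not identically zero. So for almost every real $(a,b)$, and for all $n$ and $A$, the correlation $L^{|A|/8}\langle\sigma_A\rangle_n$ converges.

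*Step 3: the free energy.* Conditioning on disjoint boxes gives
$$|\langle\sigma_{u_1}\cdots\sigma_{u_k}\rangle_n|\le\prod_iC\ell_i^{-1/8},$$
where $\ell_i\ge1$ is the distance from $u_i$ to the other sites and the walls. After rescaling, this bound is uniformly integrable, as one sees by integrating along the nearest-neighbour graph of the points (compare [12]). Hence all moments of $M_n$ converge.

By (3) and (5), $M_n$ is uniformly sub-Gaussian with bounded mean for each fixed $n$. So $\langle e^{hM_n}\rangle_n$ converges. Averaging (7) over the two rows shows that $n^{-1}\log\langle e^{hM_n}\rangle_n$ is within $C/n$ of $F_L(h)$. Thus $F_L(h)$ converges, and
$$\Phi(h;a,b)=\lim_{n\to\infty}\frac1n\log\sum_{k\ge0}\frac{h^k}{k!}\int_{([0,1]\times[0,n])^k}\lim_{L\to\infty}L^{k/8}\langle\sigma_{u_1}\cdots\sigma_{u_k}\rangle_n \tag{10}$$
for almost every $(a,b)$. The integrands are the determinant ratios of Step 2.

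*Step 4: convexity and growth.* Take concentric squares $D\subset D'$ of sides $L/4$ and $L/2$ in the middle of the strip. Let $M_D$ and $M_{D'}$ be their spin sums times $L^{-15/8}$. All covariances are nonnegative, so $F_L''\ge\operatorname{Var}M_D$.

By Lemma 1, the law of the spins in $D$ changes by at most a constant factor when the boundary values on $D'$ change. It is therefore comparable to their law in the zero-field state tilted by $e^{hM_{D'}}$. In the zero-field state, $M_D$ has variance at least $c$, and both sums are sub-Gaussian. For any bounded constant $m$,
$$c\le\langle(M_D-m)^2\rangle_0^2\le\langle(M_D-m)^2e^{hM_{D'}}\rangle_0\,\langle(M_D-m)^2e^{-hM_{D'}}\rangle_0 .$$
The last factor is bounded. Taking $m$ to be the tilted mean gives $F_L''\ge c$.

By (3) and (4), $|\Phi'(h;a,b)-\Phi'(h;0,0)|\le C$ for all real $h$. Divide the strip into $k$ equal strips, either by cutting bonds or by freezing columns at $+1$. The Griffiths and FKG inequalities give
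$$k^{1/8}\Phi'(1;0,0)-C\le\Phi'(k^{15/8};a,b)\le k^{1/8}\Phi'(1;\infty,\infty).$$
Since $\Phi'(1;0,0)>0$, the growth statement follows by monotonicity and spin reversal. ∎

**Results: the approach to a frozen wall.** A weak surface field leaves a depleted layer of thickness about $H_1^{-2}$ [9]. Integrating the profile $y^{-1/8}$ across this layer suggests a magnetization deficit of order $H_1^{-7/4}$. The next theorem proves this. It also shows that the deficit is the only effect of that order, whatever the bulk field and the other wall.

**Theorem 2.** *There is a constant $\mu\in(0,\infty)$ such that, for every $n\ge0$ and $\varepsilon>0$,*
$$\partial_h^n\Big[\Phi(h;a,b)-\Phi(h;\pm\infty,b)\pm\mu h|a|^{-7/4}\Big]=O(|a|^{-11/6+\varepsilon})\qquad(a\to\pm\infty). \tag{11}$$
*The estimate is uniform in $b\in[-\infty,\infty]$ and in bounded real $h$.*

*Proof.* By spin reversal we may take $a\to+\infty$. Throughout, $L$ is large compared with a power of $a$.

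*Step 1: one layer.* Let $x=(1,0)$. Suppose that the only field in columns $1,\dots,d$ is $\eta>0$ on column $1$. The fields in the other columns are arbitrary. We claim that for every integer $k\ge1$,
$$\sum_{u:\ d<j\le\min(2d,L)}\langle\sigma_x;\sigma_u\rangle\le Ck\,d^{15/8}\log\frac{2L}{d}\,\big(\omega_d(\eta)+d^{-1/2}e^{-ck}\big). \tag{12}$$

Let $\Lambda=\{1,\dots,d\}\times\{-kd,\dots,kd\}$, with outer boundary $\partial\Lambda$, and put $f=E[\sigma_x\mid\sigma_{\partial\Lambda}]$. The extreme values of $f$ occur for constant boundary spins. By (3) and (4), applied in the strip of width $d$, removing the two ends of $\Lambda$ changes these values by at most $Cd^{-1/2}e^{-ck}$. Hence
$$\operatorname{osc}f\le\omega_d(\eta)+Cd^{-1/2}e^{-ck}.$$
The Markov property and (3) give $\langle\sigma_x;\sigma_u\rangle\le(\operatorname{osc}f)\,\pi(u,\partial\Lambda)$.

For $|t|\le16kd$ we use $\pi(u,\partial\Lambda)\le C(j-d)^{-1/8}$. These sites contribute at most $Ckd^{15/8}$ to $\sum_u\pi(u,\partial\Lambda)$.

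For larger $|t|$, put $\rho=\min(|t|,L)$. A connection from $u$ to $\partial\Lambda$ needs an arm from $u$ to distance $|t|/4$. In a disjoint region, it also needs a crossing of the half-annulus around $x$ with radii $2kd$ and $\rho/4$, if that half-annulus is nonempty. Thus
$$\pi(u,\partial\Lambda)\le Cd^{3/8}\rho^{-1/2}(kd/\rho)^{1/2}e^{-c|t|/L}.$$
These sites contribute at most $Ck^{1/2}d^{15/8}\log(2L/d)$. This proves (12).

*Step 2: the field far from the wall.* The difference $F_L^d-F_L^{2d}$ arises from switching on the bulk field in one layer. Its $\eta$-derivative is $L^{-7/8}$ times the integral of the left side of (12) over the rescaled field in that layer.

Integrate $\eta$ from $aL^{-1/2}$ to $a^3L^{-1/2}$. Choose $k=\lceil C\log a\rceil$ so that $e^{-ck}\le a^{-5}$. By Lemma 3, the last factor in (12) integrates to at most $CLd^{-2}a^{-2}$. So $F_L^d-F_L^{2d}$ changes by at most
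$$Ca^{-2}(L/d)^{1/8}\log a\,\log(2L/d).$$

Let $d_0/L$ be within a factor $3$ of $a^{-4/3}$. Sum over $d=d_0,2d_0,4d_0,\dots$, and use (8) for the remaining change from $a^3$ to $\infty$. This gives
$$|F_L^{d_0}(h;\infty,b)-F_L^{d_0}(h;a,b)|\le Ca^{-11/6}\log^2a .$$

*Step 3: the field near the wall.* Let $m_j^L(\eta)$ be the magnetization of column $j$ with field $\eta$ on the left wall, the right wall frozen at $+1$, and no bulk field. By (6), for every left field $\eta\in[0,\infty]$,
$$F_L-F_L^{d_0}=hL^{-7/8}\sum_{j\le d_0}m_j^L(\eta)+O\big((d_0/L)^{11/8}\big).$$
The error is $O(a^{-11/6})$. Combining this with Step 2, we obtain
$$F_L(h;\infty,b)-F_L(h;a,b)=hN_L+O(a^{-11/6}\log^2a), \tag{13}$$
where
$$N_L=L^{-7/8}\sum_{j\le d_0}\big[m_j^L(\infty)-m_j^L(aL^{-1/2})\big]$$
depends on neither $h$ nor $b$.

By Lemma 2, the remainder in (13) has bounded derivatives of each order $p\ge2$. On an interval we have the interpolation inequality
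$$\|f^{(n)}\|\le C\|f\|^{1-n/p}\big(\|f\|+\|f^{(p)}\|\big)^{n/p}.$$
Taking $p$ large shows that each derivative of the remainder is $O(a^{-11/6+\varepsilon})$.

*Step 4: the amplitude.* Define
$$G_L(a)=F_L'(0;\infty,\infty)-F_L'(0;a,\infty)=L^{-7/8}\sum_{j\le L}\big[m_j^L(\infty)-m_j^L(aL^{-1/2})\big],$$
and let $G$ be its limit. Differentiating (13) gives $N_L=G_L(a)+O(a^{-11/6+\varepsilon})$. It remains to find the asymptotics of $G$.

Compare the widths $L$ and $L'=\lceil\xi L\rceil$, for $1\le\xi\le2$, at the same $\eta$ and $d_0$. By (6), $|m_j^L-m_j^{L'}|\le Cj^{3/8}L^{-1/2}$ for $j\le d_0$. Letting $L\to\infty$ yields
$$\xi^{7/8}G(\xi^{1/2}a)=G(a)+O(a^{-11/6+\varepsilon}). \tag{14}$$
So $a^{7/4}G(a)$ varies by $O(a^{-1/12+\varepsilon})$ over $[a,\sqrt2a]$. For small $\varepsilon$ these variations are summable along a geometric sequence. Hence $G(a)=\mu a^{-7/4}+O(a^{-11/6+\varepsilon})$ for a finite $\mu$, and (11) follows.

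It remains to show that $\mu>0$. At fixed $\eta$,
$$L^{7/8}G_L=\int_\eta^\infty\sum_u\langle\sigma_x;\sigma_u\rangle\,d\eta'.$$
A narrower strip is obtained from a wider one by putting an infinite positive field on a column. By GHS this decreases every covariance. Thus $L^{7/8}G_L$ increases with $L$, and $a^{7/4}G(a)$ increases with $a$.

The crossing estimates give $m_j^L(\infty)\ge cj^{-1/8}$, while (4) gives $m_j^L(0)\le Cj^{3/8}L^{-1/2}$ for $j\le L/2$. Summing over $j\le c'L$ with $c'$ small shows that $G(0)>0$, since the other terms are nonnegative. By continuity $G(a)>0$ for some $a>0$, and so $\mu>0$. ∎

**Scaling functions for the ratios.** By Theorem 1, $\Phi'$ has a unique zero $h_0(a,b)$. This zero is simple and depends continuously on $(a,b)$. Therefore $h_0^L\to h_0$, and for every $n\ge3$,
$$R_n^L(a,b)\longrightarrow R_n(a,b)=\frac{\Phi^{(n)}}{(\Phi'')^{n/2}}\bigg|_{h=h_0(a,b)}\quad\text{uniformly on }[-\infty,\infty]^2. \tag{15}$$
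The functions $R_n$ are continuous on the closed square.

The two curves of [4] are thus $R_4(a,\pm a)/3$, with $a=K\sqrt\zeta$, and their endpoints are the three constants estimated there. Moreover, any surface fields with $LH_1^2\to\infty$ and $LH_L^2\to\infty$ give the wall values for the corresponding signs. This includes all fixed nonzero fields.

*The "free" case.* Here $h_0=0$. By the Lee–Yang theorem, the moment generating function of a finite rectangle is $\prod_i(1+h^2/\alpha_i^2)$ with real $\alpha_i$. The numbers
$$t_k=(-1)^{k-1}\frac{k}{(2k)!}\,\Phi^{(2k)}(0;0,0)$$
are limits of the sums $\sum_i\alpha_i^{-2k}$ per unit length. So $t_k\ge0$ and $t_k^2\le t_{k-1}t_{k+1}$.

If $t_2$ vanished, all later $t_k$ would vanish, and $\Phi$ would be quadratic. This contradicts its growth. Since also $t_1>0$, every $t_k$ is positive. Hence $(-1)^{k-1}R_{2k}(0,0)>0$. By continuity, both Binder curves are strictly negative for small $\zeta$.

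*The "wall++" case.* Put $h_*=h_0(\infty,\infty)$ and $\kappa_n=\Phi^{(n)}(h_*;\infty,\infty)$. Since $\Phi'(0;\infty,\infty)\ge G(0)>0$, we have $h_*<0$. The field of zero magnetization is therefore asymptotic to $h_*K^{-1}L^{-15/8}$, which proves the exponent measured in [4].

Apply (11) to both walls and solve $\Phi'=0$. As $\zeta\to\infty$,
$$\begin{aligned}h_0(a,a)&=h_*+\frac{2\mu}{K^{7/4}\kappa_2}\,\zeta^{-7/8}+O(\zeta^{-11/12+\varepsilon}),\\ R_n(a,a)&=R_n(\infty,\infty)+\frac{2\mu}{K^{7/4}}\,\frac{\kappa_2\kappa_{n+1}-\frac n2\kappa_3\kappa_n}{\kappa_2^{\,n/2+2}}\,\zeta^{-7/8}+O(\zeta^{-11/12+\varepsilon}).\end{aligned} \tag{16}$$

The coefficient in the first line is strictly positive. The coefficient in the second line is nonzero for at least one $n\ge3$. Otherwise the resulting recursion would give
$$\Phi''(h_*+z)=\kappa_2\Big(1-\frac{\kappa_3z}{2\kappa_2}\Big)^{-2}.$$
This function either has a real pole or is constant, and Theorem 1 excludes both.

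*The "wall+−" case.* Reflection combined with spin reversal makes $\Phi(h;a,-a)$ even in $h$, so $h_0=0$. The linear terms in (11) from the two walls cancel. For every $n\ge3$,
$$R_n(a,-a)=R_n(\infty,-\infty)+O(\zeta^{-11/12+\varepsilon}). \tag{17}$$

**Summary.** The free energy of the critical Ising strip has a scaling limit in the bulk field and both surface fields. Consequently the cumulant ratios of all orders have continuous scaling functions, which join the free values to the wall values.

A strong but finite surface field acts, to leading order, by removing a fixed amount of magnetization from the wall layer. For parallel walls this moves the point at which the cumulants are evaluated, by an amount of exact order $\zeta^{-7/8}$. For opposing walls the term is absent. This accounts for the different saturation rates seen in [4], provided that $\kappa_2\kappa_5\ne2\kappa_3\kappa_4$.

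We have not proved that last inequality, nor the signs of the two wall values of the Binder ratio. We have not evaluated (10) to improve the digits of [4]. The error exponent $11/12$ is not claimed to be optimal.
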